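\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\begin{document}
\title{Complete Landau--Hopf cascade in a network of arbitrarily many R\"ossler chaotic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $N\ge4$ we study $N$ non-identical R\"ossler oscillators with global dissipative coupling. It is proved that, for a set of oscillator parameters of positive measure, a decrease of the coupling creates attracting tori of dimensions $1,2,\dots,N$ in succession, through supercritical quasi-periodic Hopf bifurcations. The coupling strength and the frequency band do not depend on $N$. All the oscillators can be chosen to have positive topological entropy when uncoupled.
\end{abstract}

\maketitle

\section{Introduction}

How many independent frequencies an ensemble of interacting oscillators can sustain is an old question of nonlinear dynamics. Landau and Hopf \cite{1,2} proposed that frequencies appear one at a time as a control parameter changes. Ruelle and Takens \cite{3} showed that chaos may interrupt this sequence after a few steps. Several steps of the sequence have been computed for ensembles of periodic oscillators \cite{4}. Our subject is the case in which the individual oscillators are chaotic and the tori are created by the coupling.

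Three-frequency motion was observed in a ring of Lorenz systems \cite{5}. Kuznetsov, Sataev, Sedova and Turukina \cite{6} found tori with up to four frequencies in a network of four R\"ossler oscillators, and reported five frequencies for five oscillators. Cascades and resonances in such ensembles were studied further in \cite{7}. However, these results are numerical and concern a few oscillators. The rigorous results known to us address other questions: a two-torus in a single R\"ossler system \cite{8}, or chaos produced by diffusive coupling of stable units \cite{9}. There is also a general theory of bifurcations of tori \cite{10,11} and of tori near multiple Hopf points \cite{12,13}, but it takes the existence of a suitable degenerate point as a hypothesis.

Here we prove that a network with the coupling of \cite{6} passes through the whole sequence of tori up to dimension $N$, for every $N\ge4$. The main step is to construct an equilibrium at which $N$ oscillatory modes lose stability together, and to show that each mode saturates itself more strongly than all the others affect it. The coupling is not weak, since it has to suppress the chaos, and the gaps between the frequencies shrink as $1/N$. The estimates must therefore be uniform in $N$. The passage from this equilibrium to the tori follows the methods of \cite{10,11}.

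\section{Results}

The network is
\begin{equation}\label{net}
\begin{array}{l}
\dot x_n=-\omega_ny_n-z_n,\\[2pt]
\dot y_n=\omega_nx_n+p_ny_n+\dfrac{\mu}{N-1}\sum\limits_{j=1}^N(y_j-y_n),\\[6pt]
\dot z_n=q_n+(x_n-r_n)z_n,
\end{array}
\end{equation}
with $n=1,\dots,N$. We treat two families of oscillators:
\[
\text{(A)}\quad q_n=0.4,\quad r_n=8.5;\qquad\qquad
\text{(B)}\quad q_n=0.2\,\omega_n^3,\quad r_n=15\,\omega_n .
\]
The system of \cite{6} is (A) with $N=4$, $p_n=0.15$ and equally spaced frequencies.

Fix the oscillators. We say that the network has a \emph{complete cascade at $\mu_*$ with accuracy $\sigma$} if there are numbers $\mu_0>\mu_1>\dots>\mu_{N+1}$ within $\sigma$ of $\mu_*$, and compact invariant sets $\mathcal T_\mu$, continuous in $\mu\in(\mu_{N+1},\mu_0)$ in the Hausdorff metric, with the following properties.
\begin{itemize}
\item[(a)] For $\mu_{k+1}<\mu<\mu_k$, $0\le k\le N$, the set $\mathcal T_\mu$ is a normally hyperbolic attracting $k$-torus. The case $k=0$ is amplitude death, and $k=1$ is a limit cycle.
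\item[(b)] On a fraction at least $1-\sigma$ of each such interval, the flow on $\mathcal T_\mu$ is differentiably conjugate to a linear flow with $k$ rationally independent frequencies. Thus $k$ Lyapunov exponents vanish and the other $3N-k$ are negative.
\item[(c)] At $\mu=\mu_k$, $1\le k\le N$, the set $\mathcal T_\mu$ is a quasi-periodic $(k-1)$-torus with exactly two zero normal exponents. The $k$-torus grows from it with radius of order $\sqrt{\mu_k-\mu}$.
\end{itemize}
The first bifurcation is of Andronov--Hopf type, the second is of Neimark--Sacker type, and the rest are quasi-periodic Hopf bifurcations.

\medskip\noindent\textbf{Theorem 1.} \emph{Take family (A) or (B). Let $N\ge4$, $0<\Delta\le3/4$, $0<\mu_*\le0.3\Delta$ and $\sigma>0$. Put $\delta=\Delta/(N-1)$ and $\varepsilon=\mu_*/(N-1)$. There is a set of $(p,\omega)\in\mathbb R^{2N}$ of positive Lebesgue measure, on which}
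\begin{equation}\label{range}
|\omega_n-1-(n-1)\delta|<\sigma,\qquad
-0.14\,\varepsilon-10^{-4}<p_n-\mu_*-\frac{q_n}{r_n^2+\omega_n^2}<\varepsilon+10^{-4},
\end{equation}
\emph{and the network (\ref{net}) has a complete cascade at $\mu_*$ with accuracy $\sigma$.}
\medskip

For (A), take $\Delta=0.5$, the detuning at which four frequencies were seen in \cite{6}, and $\mu_*=0.1445$. For small $\sigma$, (\ref{range}) gives
\[
|p_n-0.15|<0.0003+\frac{0.145}{N-1}.
\]
Theorem 2 below keeps $p_n=0.15$ exactly. Family (B) gives oscillators for which chaos has been proved.

\medskip\noindent\textbf{Corollary.} \emph{For every $N\ge4$ there are $N$ R\"ossler oscillators, each of positive topological entropy, whose network (\ref{net}) has a complete cascade at $\mu_*=0.225$ with any prescribed accuracy.}
\medskip

Indeed, divide $x,y$ by $\omega_n$ and $z$ by $\omega_n^2$, and use the time $\omega_nt$. An uncoupled oscillator of (B) becomes
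\[
\dot x=-y-z,\qquad \dot y=x+ay,\qquad \dot z=0.2+(x-15)z,\qquad a=p_n/\omega_n .
\]
Wilczak, Serrano and Barrio \cite{14} proved, with computer assistance, that for every $a\in[0.12,0.3659]$ a Poincar\'e map of this system has an invariant set semiconjugate to a subshift of finite type with positive entropy. For $\Delta=3/4$, $\mu_*=0.225$ and small $\sigma$, (\ref{range}) gives $0.122<p_n/\omega_n<0.31$. This proves the Corollary.

Theorem 1 rests on the following statement. In it, $w_k$ is the complex amplitude of the $k$th mode and $c_{kj}$ is the coefficient of $w_k|w_j|^2$ in the normal form equation for $w_k$.

\medskip\noindent\textbf{Proposition.} \emph{Under the hypotheses of Theorem 1, let $\mu=\mu_*$ and $\omega_n=1+(n-1)\delta$. For some $p$ satisfying (\ref{range}), the network has an equilibrium with the following properties.}
\begin{itemize}
\item[(H1)] \emph{It has $2N$ simple eigenvalues $\lambda_k=i\Omega_k$ and $\bar\lambda_k$, $k=1,\dots,N$. The other $N$ eigenvalues have negative real parts.}
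\item[(H2)] \emph{The map from the parameters $P=(p,\omega)$ to $(\lambda_1,\dots,\lambda_N)\in\mathbb C^N$ is a local diffeomorphism, and $g_k=-\mathrm{Re}\,\partial\lambda_k/\partial\mu>0$ for all $k$.}
\item[(H3)] \emph{There are $\rho_j>0$ such that $B_{kj}=-\mathrm{Re}\,c_{kj}/\rho_j$ satisfies $B_{kk}>\sum_{j\ne k}|B_{kj}|$ for all $k$.}
\end{itemize}

We prove the Proposition first. Throughout its proof
\[
\delta\le1/4,\qquad \varepsilon\le0.3\delta,\qquad \mu\le0.225,\qquad 1\le\omega_n\le1.75 .
\]

\medskip\noindent\emph{Linearization.}
Put $a_n=p_n-N\varepsilon$, $W=\mathrm{diag}(\omega_n)$ and $K=\mathrm{diag}(a_n)+\varepsilon\mathbf 1\mathbf 1^T$. From now on $x_n,z_n$ denote coordinates of an equilibrium. They are determined by
\begin{equation}\label{eq}
s_n=r_n-x_n,\qquad z_n=q_n/s_n,\qquad x=W^{-1}KW^{-1}z .
\end{equation}
The deviations $\xi,\eta,\zeta$ from the equilibrium obey
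\begin{equation}\label{dev}
\dot\xi=-W\eta-\zeta,\qquad \dot\eta=W\xi+K\eta,\qquad
\dot\zeta_n=z_n\xi_n-s_n\zeta_n+f_n,\qquad f_n=\xi_n\zeta_n .
\end{equation}
Define
\[
G_n(\lambda)=\frac1{\lambda+s_n},\qquad L_n=\lambda+z_nG_n,\qquad h_n=\lambda-a_n+\frac{\omega_n^2}{L_n}.
\]
For solutions of the linear part proportional to $e^{\lambda t}$, the equations become $\zeta_n=z_nG_n\xi_n$, $\xi_n=-\omega_n\eta_n/L_n$ and $h_n\eta_n=\varepsilon\sum_j\eta_j$. Hence $\lambda$ is an eigenvalue, with $\eta_n=1/h_n$, if
\begin{equation}\label{char}
\sum_n\frac1{h_n(\lambda)}=\frac1\varepsilon .
\end{equation}
Scalar equations of this kind are standard in the theory of amplitude death \cite{15}.

\medskip\noindent\emph{Estimates for one oscillator.}
Suppose that
\begin{equation}\label{xbox}
|x_n|\le0.02,\qquad |x_{n+1}-x_n|\le0.1\,\delta .
\end{equation}
Interpolate $x_n$ linearly between the points $\omega_n$. Then $s=r-x$ and $z=q/s$ are functions of $\omega$, and we drop the index $n$. A prime denotes $d/d\omega$. In both families
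\begin{equation}\label{sz}
s\ge8.48,\quad z\le0.048,\quad \frac zs\le0.0057,\quad \frac z{s^2}\le0.0007,\quad
|(\ln s)'|\le1.01,\quad |(\ln z)'|\le2.01 .
\end{equation}
The equation $h=0$ is the cubic
\[
\lambda^3+(s-a)\lambda^2+(\omega^2+z-as)\lambda+\omega^2s-az=0 .
\]
It has roots $\pm i\nu$ when $a=\gamma$, where
\begin{equation}\label{gam}
(s^2+\omega^2)\gamma-s\gamma^2=q,\qquad \nu^2=\omega^2(1+\psi),\qquad
\psi=\frac{\gamma\,(1-z/\omega^2)}{s-\gamma},
\end{equation}
and $\gamma$ is the smaller root of the quadratic. By (\ref{sz}),
\[
1\le\frac{\gamma(s^2+\omega^2)}q\le1.001,\quad \gamma\le0.0057,\quad 0<\psi<0.0007,\quad
|(\ln\gamma)'|\le3.3,\quad |(\ln\psi)'|\le5 .
\]
Consequently
\begin{equation}\label{nu}
\Big|\gamma-\frac q{r^2+\omega^2}\Big|<10^{-4},\qquad 0<\nu-\omega<0.00035\,\omega,\qquad |\nu'-1|\le0.004 .
\end{equation}

Let $0.97\le\Omega\le1.78$. The divided difference of $h$ between $i\nu$ and $i\Omega$ gives the exact formula
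\begin{equation}\label{h}
h(i\Omega)=\gamma-a+i(\Omega-\nu)M(\Omega),\qquad M=1+\beta J,\qquad
\beta=\frac{\omega^2}{\Omega\nu},\qquad J=\frac{1-E_0}{(1+E_1)(1+E_2)},
\end{equation}
where
\[
E_0=zG(i\Omega)G(i\nu),\qquad E_1=\frac{zG(i\Omega)}{i\Omega},\qquad E_2=\frac{zG(i\nu)}{i\nu}.
\]
The moduli of $E_0,E_1,E_2$ are at most $0.0007$, $0.0059$, $0.0057$. The real parts of $E_1,E_2$ lie in $[-0.0007,0]$. At fixed $\Omega$, each $E_j$ has logarithmic derivative of modulus less than $5$. Therefore $\mathrm{Re}\,J\ge0.999$, $|\arg J|\le0.013$ and $|J'/J|\le0.064$. Also $|\beta'/\beta|\le1.1$ and
\[
M'/M=(1-1/M)(\beta'/\beta+J'/J),\qquad |1-1/M|\le1,\qquad |\mathrm{Im}(1/M)|\le0.01 .
\]
We obtain
\begin{equation}\label{M}
\mathrm{Re}\,M\ge0.998\,(1+\nu/\Omega)>1.555,\qquad |\arg M|\le0.013,\qquad |(\arg M)'|\le0.08 .
\end{equation}

\medskip\noindent\emph{The $N$-fold Hopf point.}
Let $\mathcal D$ be the compact convex set of $(x,b,\vartheta)\in\mathbb R^{3N}$ defined by (\ref{xbox}) and
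\[
0\le b_n\le1.14\,\varepsilon,\qquad |\vartheta_n|\le0.3\,\varepsilon .
\]
A point of $\mathcal D$ determines $s_n,z_n,\gamma_n,\nu_n$. We set $a_n=\gamma_n-b_n$ and $\Omega_n=\nu_n+\vartheta_n$. Note that $|\vartheta_n|\le0.09\delta\le0.0225$. For $n\ne k$ put
\[
T_{kn}=\frac{\max(\Omega_k,\nu_n)}{|\Omega_k^2-\nu_n^2|}
=\frac12\Big(\frac1{|\Omega_k-\nu_n|}+\frac1{\Omega_k+\nu_n}\Big).
\]
Taking imaginary parts in (\ref{h}) and using (\ref{M}), we get
\begin{equation}\label{hlow}
\frac1{|h_n(i\Omega_k)|}\le\frac1{|\Omega_k-\nu_n|\,\mathrm{Re}\,M_n(\Omega_k)}
\le\frac{\Omega_k}{0.998\,|\Omega_k^2-\nu_n^2|}\le\frac{T_{kn}}{0.998}.
\end{equation}

Write $\tilde\delta=0.996\,\delta$ and $\theta_k=\vartheta_k/\tilde\delta$, so that $|\theta_k|\le0.1$. By (\ref{nu}),
\[
2\tilde\delta\,T_{kn}\le\frac1{|n-k-\theta_k|}+\frac{0.38}{N-1}.
\]
We square this and sum. For $|\theta|\le0.1$ one has
\[
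\sum_{j\ne0}\frac1{(j-\theta)^2}=\frac{\pi^2}{\sin^2\pi\theta}-\frac1{\theta^2}\le3.36 .
\]
The mean of $N-1\ge3$ of the numbers $1/|j-\theta|$ is at most the mean of the three largest, which is below $0.85$. In the sum over $k$ we use $1/(|j|-0.1)$ instead, and these two constants become $3.85$ and $0.92$. The squares of the last term add at most $0.049$. Hence
\begin{equation}\label{T}
4\tilde\delta^2\sum_{n:\,n\ne k}T_{kn}^2\le4.06,\qquad
4\tilde\delta^2\sum_{k:\,k\ne n}T_{kn}^2\le4.6 .
\end{equation}

Equation (\ref{char}) at $\lambda=i\Omega_k$ reads $h_k(i\Omega_k)=H_k$, where
\[
\frac1{H_k}=\frac1\varepsilon-\sum_{n\ne k}\frac1{h_n(i\Omega_k)} .
\]
The sum can be as large as a constant times $\varepsilon^{-1}\ln N$, so it is not a small correction. However, its large part lies along one direction of the complex plane, and we project this direction out. Let $\phi=\arg M_k(\Omega_k)$. By (\ref{h}) and (\ref{M}),
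\[
\mathrm{Re}\big(e^{-i\phi}h_n(i\Omega_k)\big)\le b_n+0.08\,|\omega_n-\omega_k|\,|\Omega_k-\nu_n|\,|M_n(\Omega_k)| .
\]
Divide by $|h_n|^2$, and use (\ref{hlow}), (\ref{T}) and $|\Omega_k-\nu_n|\ge0.9|\omega_n-\omega_k|$. This gives
\begin{equation}\label{disc}
\mathrm{Re}\,\frac{\varepsilon e^{i\phi}}{H_k}\ge
\cos\phi-\frac{1.14\cdot0.09\cdot4.06}{4\,(0.996\cdot0.998)^2}-\frac{0.08\,\mu}{0.9\cdot1.55}>0.881 .
\end{equation}
So $H_k$ is finite and non-zero, and $e^{-i\phi}H_k$ lies in the disc with diameter $[0,\varepsilon/0.88]$.

Define a continuous map $(x,b,\vartheta)\mapsto(\hat x,\hat b,\hat\vartheta)$ from $\mathcal D$ to $\mathbb R^{3N}$ by
\[
\hat x=W^{-1}KW^{-1}z,\qquad \hat b_k+i\hat\vartheta_kM_k(\Omega_k)=H_k .
\]
We check that it maps $\mathcal D$ into itself. First,
\[
\hat b_k=\frac{\mathrm{Re}(e^{-i\phi}H_k)}{\cos\phi}\in[0,1.14\varepsilon],\qquad
|\hat\vartheta_k|=\frac{|\mathrm{Im}\,H_k|}{\mathrm{Re}\,M_k(\Omega_k)}\le\frac{0.58\,\varepsilon}{1.97}<0.3\,\varepsilon .
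\]
Next, $|K_{nn}|=|\gamma_n+\varepsilon-b_n|\le0.081$, and the other entries of a row of $K$ sum to $\mu$. Since $K$ is symmetric,
\begin{equation}\label{K}
\|K\|_2\le\|K\|_\infty\le0.31 .
\end{equation}
Thus $|\hat x_n|\le0.015$. Finally, $\hat x_n=a_nz_n/\omega_n^2+(\varepsilon/\omega_n)\sum_jz_j/\omega_j$, with $|a_n|\le0.09$, $|a_{n+1}-a_n|\le0.37\delta$ and $N\varepsilon\le0.3$. Therefore
\[
|\hat x_{n+1}-\hat x_n|\le0.048\,(0.37+0.09\cdot4.01+0.3)\,\delta<0.1\,\delta .
\]

By Brouwer's theorem there is a fixed point. At this point (\ref{eq}) holds, and the $N$ distinct numbers $i\Omega_k$ solve (\ref{char}). The parameters $p_n=\mu+\gamma_n+\varepsilon-b_n$ satisfy (\ref{range}) by (\ref{nu}).

The Gershgorin discs of the $\zeta$-rows of the linearization have centres $-s_n$ and radii $z_n$. All its other discs lie in $|\lambda|\le2.75$. Hence $N$ eigenvalues have real part below $-8$, and the remaining $2N$ are the simple eigenvalues $\pm i\Omega_k$. This proves (H1).

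\medskip\noindent\emph{Localization of the modes.}
Normalize the $k$th eigenvector by $\xi_k=1$, and write $v_{kn}=\xi_n$ and $u_{kn}=\eta_n/\eta_k$. With all functions evaluated at $i\Omega_k$,
\[
u_{kn}=\frac{H_k}{h_n},\qquad v_{kn}=\frac{\omega_nL_k}{\omega_kL_n}\,u_{kn},\qquad \eta_k=-\frac{L_k}{\omega_k}.
\]
Since $L=i\Omega(1+E_1)$ and $|\Omega_k/\omega_k-1|\le0.023$, we have $|L_k/L_n|\le1.001$, $|\eta_k+i|\le0.03$ and $|\arg(-\eta_k^2)|\le0.012$. By (\ref{hlow}) and (\ref{disc}), $U_{kn}=\max(|u_{kn}|,|v_{kn}|)\le1.17\,\varepsilon T_{kn}$ for $n\ne k$. Thus (\ref{T}) gives
\begin{equation}\label{loc}
\sum_{n:\,n\ne k}U_{kn}^2\le0.13,\qquad \sum_{k:\,k\ne n}U_{kn}^2\le0.143 .
\end{equation}
Each mode is concentrated on one oscillator, uniformly in $N$.

Now regard $f$ in (\ref{dev}) as an external force proportional to $e^{\lambda t}$, and put $F_n=G_nf_n$. Then
\begin{equation}\label{forced}
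L_n\xi_n+\omega_n\eta_n=-F_n,\qquad (\lambda-K)\eta=W\xi .
\end{equation}
We write the solution as $\xi=-R(\lambda)F$. The matrix $R^{-1}=\mathrm{diag}(L_n)+W(\lambda-K)^{-1}W$ is symmetric, and at $\lambda_k$ its kernel is spanned by $v_k=(v_{kn})_n$. So the residue of $R$ at $\lambda_k$ is $v_kv_k^T/D_k$, where
\[
D_k=v_k^T\,\partial_\lambda(R^{-1})\,v_k=\sum_n(1-z_nG_n^2)v_{kn}^2-\eta_k^2\sum_nu_{kn}^2 .
\]
By (\ref{loc}), both sums lie within $0.131$ of $1$. Hence $D_k\ne0$ and $|\arg D_k|\le0.15$.

\medskip\noindent\emph{Dependence on the parameters.}
Differentiating $R^{-1}v_k=0$ and multiplying by $v_k^T$ gives
\begin{equation}\label{var}
D_k\,d\lambda_k=-\eta^T(dK)\eta-2\sum_nv_{kn}\eta_n\,d\omega_n-\sum_nv_{kn}^2\,dL_n ,
\end{equation}
where $dL_n$ is taken at fixed $\lambda$. Consider variations with $|dp_n|\le1$ and $|d\omega_n|\le1/2$, or the variation $d\mu=1$. In either case $\|dK\|_\infty\le2$, $|dq_n/q_n|\le1.5$ and $|dr_n|/s_n\le0.51$. Differentiation of (\ref{eq}) then gives $|dx_n|\le0.2$, so that
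\[
|dL_n|\le\frac{z_n}{s_n}\Big(\frac{|dq_n|}{q_n}+2\frac{|ds_n|}{s_n}\Big)\le0.02 .
\]

Take a non-zero variation of $P$, scaled so that $\max_n|dp_n+2i\,d\omega_n|=1$, and let $k$ attain the maximum. The right side of (\ref{var}) differs from $dp_k+2i\,d\omega_k$ by at most $0.1+0.28+0.03<1$. These three errors come from $n=k$, from $n\ne k$, and from $dL$. Thus $d\lambda_k\ne0$, and the map in (H2) is a local diffeomorphism.

For $d\mu=1$ we have $dK=(\mathbf 1\mathbf 1^T-N)/(N-1)$ and $\sum_n\eta_n=\eta_kH_k/\varepsilon$. Then (\ref{var}) becomes
\[
-\frac{\partial\lambda_k}{\partial\mu}=\frac N{N-1}\,\frac{-\eta_k^2}{D_k}\,(1+E),\qquad
|E|\le0.13+\frac1{0.88^2N}+0.03<\frac12 .
\]
The argument of this number has modulus at most $0.012+0.15+\pi/6<\pi/2$. This proves (H2).

\medskip\noindent\emph{Cubic coefficients.}
We use the standard procedure \cite{16}: solve for the quadratic response, then project the cubic force on the critical mode. A negative index denotes the conjugate mode. Products of vectors are taken componentwise, and we write $G^j=G(\lambda_j)$ and $G^{jl}=G(\lambda_j+\lambda_l)$.

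Write the quadratic part of $\xi$ as $\frac12\sum\xi^{jl}w_jw_l$, and that of $\zeta$ in the same way. From (\ref{dev}) and (\ref{forced}),
\[
F^{jl}=zG^{jl}(G^j+G^l)v_jv_l,\qquad \xi^{jl}=-R(\lambda_j+\lambda_l)F^{jl},\qquad
\zeta^{jl}=F^{jl}+zG^{jl}\xi^{jl}.
\]
The cubic part of $f=\xi\zeta$ is $\frac16\sum f^{jlm}w_jw_lw_m$, where
\begin{equation}\label{cub}
f^{jlm}=\sum_{\rm cyclic}v_j\big[F^{lm}+z(G^{lm}+G^j)\,\xi^{lm}\big].
\end{equation}
The residue of $R$ gives
\[
c_{kj}=-\frac{\epsilon_{kj}}{D_k}\sum_nv_{kn}G_n^k\,f_n^{k,j,-j},\qquad
\epsilon_{kk}=\tfrac12,\quad \epsilon_{kj}=1\ \ (j\ne k).
\]

Take $\rho_n=z_n/s_n^3=q_n/s_n^4$. In (A) we have $|s_n-8.5|\le0.02$, and in (B) we have $|s_n/\omega_n-15|\le0.02$. In both cases
\begin{equation}\label{rho}
\frac{\rho_n}{\rho_j}\le1.04\max\Big(1,\frac{\omega_j}{\omega_n}\Big),\qquad
\frac{\max_n(z_n/s_n^2)^2}{\min_n\rho_n}\le0.006 .
\end{equation}
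We estimate the $k$th row of the matrix $|D_k|B_{kj}/3$.

The terms $F^{lm}$ in (\ref{cub}) contribute the real part of
\begin{equation}\label{main}
2\epsilon_{kj}\,\frac{|D_k|}{D_k}\sum_n\frac{\rho_n}{\rho_j}\,\Phi_{kjn}\,v_{kn}^2|v_{jn}|^2 .
\end{equation}
Here $\Phi_{kjn}$ is the mean of six products, each of three factors $s_nG_n$ evaluated on the imaginary axis. So $|\Phi_{kjn}|\le1$. For $j=n=k$, with $t=\Omega_k/s_k\le0.21$,
\[
\Phi_{kkk}=\frac1{3(1+it)}\Big[\frac2{1+t^2}+\frac1{(1+it)(1+2it)}\Big]=\frac1{(1+t^2)(1+2it)} .
\]
Its modulus is at least $0.883$ and its argument has modulus at most $0.4$. The term $j=n=k$ of (\ref{main}) therefore has real part at least $0.883\cos0.55>0.75$.

Since $|v_{jn}|\,\omega_j/\omega_n\le1.001|u_{jn}|$, the bounds (\ref{loc}) and (\ref{rho}) give $\sum_j|v_{jn}|^2\rho_n/\rho_j\le1.15$. So the moduli of all the other terms of (\ref{main}), summed over both $j$ and $n$, total at most
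\[
2\,(1.13\cdot1.15-1)<0.6 .
\]

The terms $\xi^{lm}$ in (\ref{cub}) involve $R(i\Omega)$ at the frequencies $\Omega_k-\Omega_j$, $\Omega_k+\Omega_j$ and $0$. All of these lie outside the band of the oscillators. We use (\ref{forced}), (\ref{K}) and the symmetry of $K$.
\begin{itemize}
\item For a difference, $|\Omega|\le0.8$. Then $\|\xi\|_2\le0.86\|\eta\|_2$ and $\|\eta\|_2\le0.81\|\xi\|_2+\|F\|_2$. So $\|R\|_2\le3$.
\item For a sum, $\Omega\ge1.95$. Then $\|\eta\|_2\le(1.75/1.95)\|\xi\|_2$ and $1.94\|\xi\|_2\le1.75\|\eta\|_2+\|F\|_2$. So $\|R\|_2\le3$.
\item For $\Omega=0$, $\|\xi\|_\infty\le0.31\|\eta\|_\infty$ and $\|\eta\|_\infty\le0.006\|\xi\|_\infty+\|F\|_\infty$. So $\|R\|_\infty\le0.32$.
\end{itemize}
We apply the Cauchy--Schwarz inequality in the first two cases, with $\sum_j\|v_kv_j\|_2^2\le1.13\cdot1.143<1.3$. In the third case we sum absolute values of the entries of $R(0)$, and (\ref{loc}) gives the same factor $1.3$. By (\ref{rho}), these terms contribute to the whole row at most
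\[
\tfrac43\cdot0.006\cdot(3+3+0.32)\cdot1.3<0.07 .
\]
As $0.75>0.6+0.07$, (H3) holds. The Proposition is proved.

\medskip\noindent\emph{Reduction to amplitude equations.}
We now derive the cascade, using only (H1)--(H3). By (H2), an arbitrarily small change of $P$ makes the $\Omega_k$ rationally independent while keeping $\mathrm{Re}\,\lambda_k=0$. The strict inequalities above survive this change.

On the attracting centre manifold, bring the system to normal form up to a high order $Q$. All terms of degree less than $Q$ then commute with independent rotations of the $w_k$. Rescale the $w_j$ so that $-\mathrm{Re}\,c_{kj}=B_{kj}$.

For small $\kappa>0$, let $\Omega^\kappa$ be a point of $2\pi\kappa\mathbb Z^N$ nearest to $(\Omega_1,\dots,\Omega_N)$. Introduce parameters $\Lambda\in\mathbb C^N$, $m\in\mathbb R$ and variables $A_k,\tau$ by
\[
\lambda(P,\mu_*)=i\Omega^\kappa+\kappa\Lambda,\qquad \mu=\mu_*-\kappa m,\qquad
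w_k=\sqrt\kappa\,e^{i\Omega_k^\kappa t}A_k,\qquad \tau=\kappa t .
\]
With $\Gamma_k=-\partial\lambda_k/\partial\mu$ we obtain
\begin{equation}\label{amp}
\frac{dA_k}{d\tau}=A_k\Big(\Lambda_k+m\Gamma_k+\sum_jc_{kj}|A_j|^2\Big)+o(1),\qquad\kappa\to0 .
\end{equation}
The remainder has period $1$ in $\tau$. Its part that depends on $\tau$ is $O(\kappa^{(Q-3)/2})$, and each derivative in $\tau$ costs a factor $1/\kappa$. So for any given $l$ and large $Q$, the remainder tends to zero in $C^l$ on bounded sets of $(\tau,A,\Lambda,m)$. We treat $\tau$ as one more angle.

\medskip\noindent\emph{The cascade in the limit system.}
Without the remainder, the intensities $I_k=|A_k|^2$ obey
\[
dI_k/d\tau=2I_ke_k,\qquad e_k=\mathrm{Re}\,\Lambda_k+mg_k-\sum_jB_{kj}I_j .
\]
We order the modes by Gaussian elimination, choosing pivots by a ratio test as in linear programming. Give the number $1$ to a mode that minimizes $g_j/B_{jj}$. Eliminating $I_1$ by means of $e_1=0$ replaces $B$ by its Schur complement, which is again strictly diagonally dominant by rows with positive diagonal. It replaces $g_j$ by
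\[
g_j-B_{j1}\,g_1/B_{11}\ \ge\ g_j\,(1-|B_{j1}|/B_{jj})>0 .
\]
We can therefore repeat the step until all the modes are numbered.

Let the $k$th branch be the solution of $e_1=\dots=e_k=0$, $I_{k+1}=\dots=I_N=0$. It is affine in $m$. By the choice of order, $I_k$ and all $e_j$ with $j>k$ increase strictly with $m$ along this branch.

Choose $m_0<m_1$, and choose $\mathrm{Re}\,\Lambda_1$ so that $e_1=0$ at $m=m_1$, $I=0$. Given $m_k$, take $m_{k+1}>m_k$ so close to it that $I_1,\dots,I_k>0$ on the $k$th branch for $m_k<m\le m_{k+1}$. If $k<N$, choose $\mathrm{Re}\,\Lambda_{k+1}$ so that $e_{k+1}$ vanishes on this branch at $m_{k+1}$. The branches join into a continuous path. Along it each $e_j$ increases until it reaches zero at $m_j$, so it is negative before that point.

On $(m_k,m_{k+1})$ the inactive modes are thus damped. The active intensities have the Jacobian $(-2I_iB_{ij})_{i,j\le k}$, which is stable by Gershgorin's theorem. Hence the branch is a normally attracting $k$-torus with linear flow.

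Near $m_{k+1}$, for $k<N$, this torus has an attracting centre manifold. Its coordinates are the angles $\theta$, including $\tau$, and $Z=A_{k+1}$. On it
\begin{equation}\label{qh}
\dot\theta=\varpi+O(|Z|^2),\qquad \dot Z=Z\big(e+i\varpi_0+C|Z|^2+O(|Z|^4)\big),
\end{equation}
where $e$ is the value of $e_{k+1}$ on the $k$th branch. Here $\partial e/\partial m>0$. At $e=0$ the number $-\mathrm{Re}\,C$ is the $(k+1)$st pivot, which is positive.

All these properties hold for $\Lambda$ in a small ball, with $m_1,\dots,m_N$ depending on $\Lambda$. The frequency of the $j$th mode is $\mathrm{Im}\,\Lambda_j$ plus a function of $(\mathrm{Re}\,\Lambda,m)$. So the frequencies and $e$ can be varied independently, and we may assume $\varpi_0\ne0$.

\medskip\noindent\emph{Persistence of the cascade.}
We use two known theorems.

The first is the persistence of normally hyperbolic manifolds \cite{17}. A normally attracting torus with linear dynamics survives a $C^l$-small perturbation. The new torus is $C^l$-close to the old one, depends smoothly on the parameters, and is the maximal invariant set in a fixed neighbourhood. After the usual cut-off, the centre manifold in (\ref{qh}) persists in the same way and contains all nearby invariant sets.

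The second is the dissipative KAM theorem, in its finitely differentiable form \cite{11,18}. Consider a family, independent of $\theta$, of the form
\begin{equation}\label{kam}
\dot\theta=\varpi+O(|Z|),\qquad \dot Z=(e+i\varpi_0)Z+O(|Z|^2),\qquad \varpi_0\ne0 .
\end{equation}
Suppose that the map from the parameters to $(\varpi,e,\varpi_0)$ is a submersion, and fix a Diophantine condition on $(\varpi,\varpi_0)$. Given $l'$, there is $l$ such that every sufficiently $C^l$-small perturbation admits a change of variables and parameters, $C^{l'}$-close to the identity, with the following property. At every Diophantine parameter value the perturbed system again has the form (\ref{kam}), with the same $\varpi,e,\varpi_0$ and with remainders that may depend on $\theta$. The same holds when $Z$ is absent.

To make the frequency of $\tau$ a parameter too, we multiply the whole vector field by a free factor close to $1$. This does not change the orbits, and Fubini's theorem removes the factor from the measure estimates.

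Consider first the bifurcation points. Fix a Diophantine condition that holds on all but a small fraction of each hypersurface $e=0$. The KAM theorem carries this hypersurface to a $C^1$-close one, which is still transverse to the $m$-direction. Thus, for small $\kappa$ and all $\Lambda$ outside a set of small relative measure, there are $N$ values $\hat m_{k+1}$ near the $m_{k+1}$ at which the reduced system has the form (\ref{kam}), with $e=0$ and Diophantine frequencies.

Fix such a point and put $d=m-\hat m_{k+1}$. The Diophantine condition allows us to remove all non-resonant terms up to order three in $(d,Z,\bar Z)$, as in \cite{10}. The transformations tend to the identity as $\kappa\to0$, because (\ref{qh}) is already in normal form. Set $Z=|d|^{1/2}Y$ and multiply time by $|d|$. The result is
\[
\dot\theta=\frac{\varpi}{|d|}\pm\varpi_1+\varpi_2|Y|^2+O(|d|^{1/2}),\qquad
\dot Y=Y\Big(\frac{i\varpi_0}{|d|}\pm C_1+C_2|Y|^2\Big)+O(|d|^{1/2}),
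\]
where $\pm$ is the sign of $d$. The inequalities $\mathrm{Re}\,C_1>0>\mathrm{Re}\,C_2$, and the bounds on the remainders and their derivatives, are uniform in small $\kappa$ and in the admitted $\Lambda$.

The large terms generate rotations that commute with the other displayed terms. So the time-one map is a rotation composed with a small perturbation of the time-one map of those other terms. The rotations form a compact group, and the persistence theorem applies uniformly over it. Hence there is $d_0>0$, independent of $\kappa$, with the following property. For $-d_0\le d<0$ there is an attracting torus near $Y=0$. For $0<d\le d_0$ there is an attracting torus, of dimension greater by one, near $|Y|^2=-\mathrm{Re}\,C_1/\mathrm{Re}\,C_2$. Both tend to the critical torus as $d\to0$.

Decrease $d_0$ until it is small compared with $\sigma\min_k(m_{k+1}-m_k)$, and then take $\kappa$ small. At distance at least $d_0/2$ from the bifurcation points, the tori of the limit system persist directly. Where the two constructions overlap they give the same torus, by local uniqueness. There are therefore no gaps in $m$.

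Apply the KAM theorem without $Z$ on the tori away from the bifurcation points. The flow is quasi-periodic for all $(\Lambda,m)$ there outside a set of arbitrarily small measure. By Fubini's theorem, for most $\Lambda$ it is quasi-periodic on a fraction at least $1-\sigma$ of every interval.

It remains to return to the autonomous system. The section $\tau=0$ of an attracting torus found above is a $k$-torus, invariant and locally maximal for the time-$1/\kappa$ map of (\ref{net}). Its image under the flow for a short time is a nearby invariant set of the same map, and so lies in it. Thus the section is invariant under the flow. The critical tori are invariant as limits of these.

In the quasi-periodic case $\tau$ has constant derivative along a minimal linear flow, so it is an affine function of the linearizing angles. The time-$1/\kappa$ map on the section is then a minimal translation. A flow that commutes with a minimal translation consists of translations, and here its frequencies are rationally independent. This gives (a)--(c). By (H2), a set of $\Lambda$ of positive measure corresponds to a set of $P$ of positive measure, and (\ref{range}) holds on it for small $\kappa$. Theorem 1 is proved.

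\medskip\noindent\emph{Non-identity in the parameter $r$.}
For five oscillators it was suggested in \cite{6} to make the parameters $r_n$ different. In a large network this can replace the tuning of $p_n$.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $p_n=0.15$ and $q_n=0.4$ for all $n$. For every sufficiently large $N$ and every $\sigma>0$ there is a set of $(r,\omega)\in\mathbb R^{2N}$ of positive measure, on which}
\[
8.5<r_n<8.7,\qquad \Big|\omega_n-1-\frac{n-1}{2(N-1)}\Big|<\sigma,
\]
\emph{and the network (\ref{net}) has a complete cascade at $\mu_*=0.1447$ with accuracy $\sigma$.}
\medskip

It suffices to verify (H1)--(H3) with $P=(r,\omega)$ and $\Delta=0.5$. Now all $a_n$ equal $a=0.0053-\varepsilon$, and the unknowns of the fixed point problem are $(b,\vartheta)$ only. Put $\gamma_n=a+b_n$. Define $s_n$ as the positive solution of the first equation in (\ref{gam}), and then define $z_n$, $x_n$ and $r_n$ by (\ref{eq}). For large $N$ we have $8.559<s_n<8.633$. So (\ref{K}) and (\ref{rho}) hold, and $8.5<r_n<8.7$.

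The bounds (\ref{sz}), (\ref{M}) and the bounds on $\nu$ in (\ref{nu}) hold with derivatives taken at fixed $\gamma$. The $\gamma_n$ differ from one another by at most $1.14\varepsilon$, and this affects two estimates.

First, (\ref{gam}) gives $|\partial\ln\psi/\partial\ln\gamma|\le1.6$ and hence $|\partial\nu/\partial\gamma|\le0.15$. Therefore
\[
|\Omega_k-\nu_n|\ge\tilde\delta\,\big(|n-k-\theta_k|-0.06\big).
\]
The constants $3.36$ and $3.85$ grow at most by the factor $(0.9/0.84)^2$, and stay below $3.86$ and $4.43$. The remaining terms in those sums are $O(N^{-1}\ln N)$. So (\ref{T}) holds for large $N$.

Second, $\arg M_n-\phi$ acquires an additional term $O(\varepsilon)$, which changes (\ref{disc}) by $O(N^{-1}\ln N)$. The factor $0.9$ in (\ref{disc}) becomes $0.84$, but now $\mu=0.1447$, so the inequality remains true.

The fixed point, (H1), (\ref{loc}), (H3) and $g_k>0$ follow as before. For the rest of (H2), use $(s,\omega)$ as coordinates; this is allowed because $\|\partial x/\partial s\|_\infty<1$. Then $dK=0$ and
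\[
-dL_n=\frac{2z_n\,ds_n}{s_n^2}\cdot\frac{s_nG_n+(s_nG_n)^2}{2}.
\]
The last factor has modulus at most $1$ and lies within $0.32$ of $1$. Repeat the argument after (\ref{var}) with $2z_n\,ds_n/s_n^2$ in place of $dp_n$. The errors from $n=k$ and $n\ne k$ are at most $0.35$ and $0.27$, and their sum is less than $1$. Theorem 2 is proved.

\section{Conclusion}

Thus the dimension of attracting quasi-periodic tori in networks of R\"ossler oscillators is unbounded. For every $N\ge4$, and within one fixed frequency band, a change of the coupling alone can lead from amplitude death to an $N$-frequency torus through all the intermediate dimensions. This remains true when each uncoupled oscillator has positive topological entropy.

The construction is local. The tori are small, the cascade occupies a short interval of $\mu$, and we have not estimated the measure of the parameter set. Chaos of the individual oscillators is established only for family (B), and positive entropy does not exclude stable periodic windows. The saddle-node bifurcations of resonant tori observed in \cite{6,7} are not treated here.

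\end{document}
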